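\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,cite,float,tikz,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\diss}{{\rm diss}}

\begin{document}
\onehalfspacing

\title{A short proof for the cubic graphs with the smallest ratio\\ of independence number to dissociation number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-12mm}

\begin{abstract}
Bock, Pardey, Penso, and Rautenbach proved that $5\alpha(G)\geq 3\,\diss(G)$
for every connected cubic graph $G$ other than $K_4$,
where $\alpha(G)$ is the independence number and $\diss(G)$ is the dissociation number,
and they determined all graphs for which equality holds.
We give a short proof of the inequality together with the full characterization.
An induction that involves only independent sets
splits an extremal graph into pieces of order $3$, $6$, and $9$,
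and one edge count, the same for all pieces, shows how they are linked.
Brooks' theorem is the only result used without proof.\\[3mm]
{\bf Keywords:} Dissociation number, independence number, cubic graph, Brooks' theorem
\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple unless they are called multigraphs.
A {\it dissociation set} of a graph $G$ is a set $D$ of vertices
each of which has at most one neighbor in $D$.
The largest order of such a set is the {\it dissociation number} $\diss(G)$,
and the largest order of an independent set is the {\it independence number} $\alpha(G)$.
Since $G[D]$ is bipartite, we have $\alpha(G)\geq \frac12\diss(G)$,
and deciding whether equality holds is NP-hard \cite{bppr1}.
See \cite{ya} for the hardness of the dissociation number itself,
and \cite{bppr2,li} for a lower bound and its extremal graphs.

Bock, Pardey, Penso, and Rautenbach \cite[Theorem 1]{bppr}
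found the best factor for cubic graphs.

\begin{theorem}[\cite{bppr}]\label{thm:bound}
Every connected cubic graph $G$ other than $K_4$ satisfies $\alpha(G)\geq \frac35\diss(G)$.
\end{theorem}

The extremal graphs are built from four small graphs, which we call {\it tiles}.
One of them is the triangle.
The others, the {\it large} tiles, are the subcubic graphs obtained as follows:
Take a path $xvy$ and a disjoint graph $C$
that is either a triangle or two disjoint triangles linked by one edge,
and join every vertex of degree $2$ in $C$ to exactly one of $x$ and $y$.
If $C$ is a triangle, the result is $K_4$ with one edge subdivided twice, called $K_4^*$ in \cite{bppr}.
Otherwise, the result is one of two graphs of order $9$,
depending on whether the two neighbors of $x$ in $C$ lie in the same triangle;
see Figure \ref{fig:tiles}.
The vertices of degree $2$ in a tile are its {\it ports}.

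\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.95,
  b/.style={circle,fill,inner sep=1.6pt},
  p/.style={rectangle,draw,fill=white,inner sep=2.4pt}]
\begin{scope}
\node[p] (a) at (-0.7,0) {}; \node[p] (c) at (0.7,0) {}; \node[p] (d) at (0,1.2) {};
\draw (a)--(c)--(d)--(a);
\end{scope}
\begin{scope}[xshift=2.8cm]
\node[p,label=above:$v$] (v) at (0,2) {};
\node[b,label=left:$x$] (x) at (-0.8,1.5) {};
\node[p,label=right:$y$] (y) at (0.8,1.5) {};
\node[b] (c) at (-0.8,0) {}; \node[b] (d) at (-0.1,0.7) {}; \node[b] (z) at (0.8,0) {};
\draw (x)--(v)--(y)--(z)--(c)--(x)--(d)--(z) (c)--(d);
\draw (c) circle (4.5pt); \draw (d) circle (4.5pt);
\end{scope}
\begin{scope}[xshift=6.3cm]
\node[p,label=above:$v$] (v) at (0,2) {};
\node[b,label=left:$x$] (x) at (-0.9,1.5) {};
\node[b,label=right:$y$] (y) at (0.9,1.5) {};
\node[b] (a1) at (-1.4,0.7) {}; \node[b] (a2) at (-0.4,0.7) {}; \node[b] (a3) at (-0.9,0) {};
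\node[b] (c1) at (1.4,0.7) {}; \node[b] (c2) at (0.4,0.7) {}; \node[b] (c3) at (0.9,0) {};
\draw (x)--(v)--(y) (a3)--(a1)--(a2)--(a3)--(c3)--(c1)--(c2)--(c3);
\draw (a1)--(x)--(a2) (c1)--(y)--(c2);
\foreach \w in {a1,a2,c1,c2} {\draw (\w) circle (4.5pt);}
\end{scope}
\begin{scope}[xshift=10.3cm]
\node[p,label=above:$v$] (v) at (0,2) {};
\node[b,label=left:$x$] (x) at (-0.9,1.5) {};
\node[b,label=right:$y$] (y) at (0.9,1.5) {};
\node[b] (a1) at (-1.4,0.7) {}; \node[b] (a2) at (-0.4,0.7) {}; \node[b] (a3) at (-0.9,0) {};
\node[b] (c1) at (1.4,0.7) {}; \node[b] (c2) at (0.4,0.7) {}; \node[b] (c3) at (0.9,0) {};
\draw (x)--(v)--(y) (a3)--(a1)--(a2)--(a3)--(c3)--(c1)--(c2)--(c3);
\draw (a1)--(x)--(c2) (c1)--(y)--(a2);
\foreach \w in {a1,a2,c1,c2} {\draw (\w) circle (4.5pt);}
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The four tiles. Ports are drawn as squares,
and the sets from Lemma \ref{lem:tile}(c) are encircled.}\label{fig:tiles}
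\end{figure}

For a positive integer $k$, let ${\cal H}_k$ consist of
the connected loopless subcubic multigraphs $H$ such that
\begin{itemize}
\item $3n_1+2n_2+n_3=6k$, where $n_i$ counts the vertices of degree $i$,
\item some induced matching $M$ with $k$ edges covers every vertex of degree $1$, and
\item $H-M$ can be oriented so that every vertex not covered by $M$ has outdegree $2$.
\end{itemize}
Here, {\it induced} means that no edge outside $M$ joins two vertices covered by $M$.
Let ${\cal G}_k$ consist of the graphs obtained from some $H$ in ${\cal H}_k$
by substituting a tile with $i$ ports for each vertex of degree $i$,
where the $i$ incident edges are attached to distinct ports.
These are the families of \cite[Theorem 8]{bppr}, which reads as follows.

\begin{theorem}[\cite{bppr}]\label{thm:char}
The connected cubic graphs $G$ with $\alpha(G)=\frac35\diss(G)$
are exactly the graphs in $\bigcup_{k\geq 1}{\cal G}_k$.
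\end{theorem}

The difficulty lies in showing that every extremal graph belongs to some ${\cal G}_k$.
The proof in \cite{bppr} examines, in nine claims,
paths and cycles that alternate between a maximum dissociation set and its complement.
It also needs the characterization of the subcubic graphs with $2\alpha(G)=\diss(G)$,
and a list of the ways in which the dissociation set can meet a tile.
Our proof needs none of these.
We obtain the tiles from the equation $\alpha(G)=n/3$, where $n$ is the order of $G$,
together with a single triangle.
They arise because a tree of $t$ triangles has $t+2$ unused ports,
while at most four edges leave the closed neighborhood of a vertex of degree $2$.
The matching and the orientation then follow from one linear equation.

The closest earlier work on the first of these two steps
is due to Dvo\v{r}\'{a}k and Lidick\'{y} \cite{dvli}; see also \cite{hhrs} for a related bound.
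They show that a $K_4$-free subcubic graph with independence number near $n/3$
can be partitioned, apart from few vertices, into graphs from a finite list
that includes the four tiles.
So the appearance of the tiles in this setting is known.
We also borrow from \cite{dvli} the triangle reduction in Lemma \ref{lem:cubic}
and the use of independent sets avoiding the ports.
Their argument rests on Staton's theorem \cite{st} and an analysis of local configurations,
whereas we prove the exact partition that we need directly.

\section{Proofs}

Brooks' theorem \cite{br} implies that every subcubic graph without a $K_4$ is $3$-colorable,
so its independence number is at least a third of its order.
As in \cite{bppr}, we combine this with the inequality $2\alpha(G)\geq 3\,\diss(G)-n$.
Our derivation of the latter needs no special choice of the dissociation set.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
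Let $G$ have order $n$, let $D$ be any maximum dissociation set, and let $R=V(G)\setminus D$.
Let $G[R]$ have $m$ edges and $c$ components.
There are $3|R|-2m$ edges between $D$ and $R$,
and every vertex of $D$ lies on at least two of them. Hence,
\begin{equation}\label{e:chain}
2\alpha(G)\geq 2c\geq 2|R|-2m\geq 2|D|-|R|=3|D|-n\geq 3|D|-3\alpha(G),
\end{equation}
that is, $5\alpha(G)\geq 3|D|$.
\end{proof}

The next lemma lists the properties of the tiles that we use.

\begin{lemma}\label{lem:tile}
Let $P$ be a tile of order $3j$.
\begin{enumerate}[(a)]
\item $P$ is connected and has $4-j$ ports.
They are pairwise adjacent, and all other vertices have degree $3$.
\item $\alpha(P)=j$. If $P$ is large, then some maximum independent set of $P$ contains no port.
\item $P$ has a dissociation set of order $2j-2$ that contains no port and no neighbor of a port.
\end{enumerate}
\end{lemma}
\begin{proof}
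This is clear for the triangle, so let $P$ be large.
By symmetry, we may assume that $x$ has two neighbors in $C$ and $y$ has $j-1$.
The ports are $v$ and, if $j=2$, also $y$. This gives (a).
An independent set has at most $j-1$ vertices in $C$,
and at most $j-2$ if it contains both $x$ and $y$. Hence, $\alpha(P)\leq j$.
For the set in (b), take $x$, a neighbor $z$ of $y$ in $C$, and, if $j=3$,
the end of the linking edge in the triangle of $C$ that avoids $z$.
The sets for (c) are shown in Figure \ref{fig:tiles}.
\end{proof}

A {\it tiling} of a subcubic graph is a collection of disjoint subgraphs
that are tiles and cover all vertices.
By Lemma \ref{lem:tile}(a), these subgraphs are induced,
every edge leaving one of them does so at a port,
and each port lies on at most one such edge.
We first identify the only obstacle to extending an independent set across a tiling.
The proof works towards the root of a spanning tree,
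a device familiar from Lov\'{a}sz's proof of Brooks' theorem \cite{lo}.

\begin{lemma}\label{lem:tree}
Let $G$ be a subcubic graph of order $n$ with $\alpha(G)\leq n/3$.
Let $X$ be a set of vertices such that $\alpha(G[X])>|X|/3$ and $G-X$ has a tiling.
Then, for some $t\geq 1$, a component of $G-X$
consists of $t$ disjoint triangles linked by $t-1$ edges,
and each of its $t+2$ vertices of degree $2$ has a neighbor in $X$.
\end{lemma}
\begin{proof}
Some component $C$ of $G-X$ has no independent set of order $|V(C)|/3$ without neighbors in $X$.
Otherwise, these sets and a maximum independent set of $G[X]$ would give $\alpha(G)>n/3$.
Let $C$ contain $t$ tiles,
and let $F$ be a set of $t-1$ edges of $C$ that link these tiles into a tree.
Call a vertex of $C$ {\it free} if it lies on no edge of $F$ and has no neighbor in $X$.

Suppose that some tile in $C$ has a maximum independent set consisting of free vertices.
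Select this set, and root the tree at this tile.
In every other large tile, select a maximum independent set without ports.
In every other triangle of the tiling, select the port on the edge of $F$ that leads to the parent.
The second end of that edge is never selected,
so the $|V(C)|/3$ selected vertices are independent.
None of them has a neighbor in $X$, contrary to the choice of $C$.

So there is no such tile.
By Lemma \ref{lem:tile}(b), all tiles in $C$ are triangles, and hence no vertex of $C$ is free.
This means that each of the $3t-2(t-1)=t+2$ vertices on no edge of $F$ has a neighbor in $X$.
As $G$ is subcubic, there are no further edges in $C$.
\end{proof}

\begin{lemma}\label{lem:subcubic}
If $G$ is a subcubic graph of order $n$ with $\alpha(G)\leq n/3$
and no component of $G$ is cubic, then $G$ has a tiling.
\end{lemma}
\begin{proof}
We use induction on $n$, starting with the empty tiling for $n=0$.
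Let $v$ be a vertex of degree $d\leq 2$, and let $X=N_G[v]$.
No component of $G-X$ is cubic, and $\alpha(G-X)\leq \alpha(G)-1\leq (n-|X|)/3$.
Hence, $G-X$ has a tiling.
If $G[X]$ is a triangle, we add it to this tiling.

Otherwise, $\alpha(G[X])>|X|/3$.
Let $C$ be the component given by Lemma \ref{lem:tree}.
At most $2d$ edges leave $X$, so $3\leq t+2\leq 2d\leq 4$.
Thus $G[X]$ is a path $xvy$ and $t\in\{1,2\}$.
By definition, $X\cup V(C)$ induces a large tile.
Together with the tiles in the other components of $G-X$, it forms a tiling of $G$.
\end{proof}

One triangle suffices to pass to cubic graphs.

\begin{lemma}\label{lem:cubic}
If $G$ is a connected cubic graph of order $n>12$ with $\alpha(G)\leq n/3$
and $G$ contains a triangle, then $G$ has a tiling.
\end{lemma}
\begin{proof}
First, let $G$ have a bridge $uv$.
If $\alpha(G-uv)>\alpha(G)$, then all maximum independent sets
of the two components of $G-uv$ contain $u$ and $v$, respectively. This gives
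$$\alpha(G-\{u,v\})=\alpha(G-uv)-2\leq \alpha(G)-1<\frac{n-2}{3},$$
which contradicts Brooks' theorem.
So Lemma \ref{lem:subcubic} yields a tiling of $G-uv$, and thus of $G$.

Now, let $G$ have no bridge, and let $T$ be the vertex set of a triangle.
Only three edges leave $T$, so $G-T$ is connected.
Since $G\neq K_4$, two vertices $a$ and $b$ of $T$ have distinct neighbors $a'$ and $b'$ outside $T$.
Let $G'$ arise from $G-T$ by adding the edge $a'b'$ if it is absent.
The graph $G'$ is connected and subcubic, and it is not cubic because its order is odd.
Every independent set of $G'$ misses $a'$ or $b'$, and can therefore be extended in $G$ by $a$ or $b$.
Hence, $\alpha(G')\leq (n-3)/3$, and $G'$ has a tiling by Lemma \ref{lem:subcubic}.
If no tile uses the edge $a'b'$, then adding $G[T]$ gives a tiling of $G$.

Let the tile $P$ use $a'b'$, and let $X=V(P)\cup T$.
Then $6\leq |X|\leq 12$, and the remaining tiles form a tiling of $G-X$.
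As $X\neq V(G)$, no component of $G[X]$ is cubic.
So Lemma \ref{lem:subcubic} completes the tiling of $G$ provided that $\alpha(G[X])\leq |X|/3$.

Suppose that $\alpha(G[X])>|X|/3$.
At most one edge of $G$ leaves $X$ from $T$, and at most $4-|V(P)|/3$ do so from $P$,
for a total of at most $6-|X|/3$.
Let $C$ be the component of $G-X$ given by Lemma \ref{lem:tree}, and let $Y=X\cup V(C)$.
Then $|Y|=|X|+3t\geq 9$, and the number of edges leaving $Y$ is at most
$$6-\frac{|X|}{3}-(t+2)=4-\frac{|Y|}{3}.$$
It follows that $|Y|\leq 12<n$ and that at most one edge leaves $Y$.
This is impossible in a connected graph without bridges.
\end{proof}

For the easy direction of Theorem \ref{thm:char},
we use the dissociation set constructed in \cite[Lemma 7]{bppr}.

\begin{lemma}\label{lem:easy}
Every graph $G$ in ${\cal G}_k$ is a connected cubic graph with $\alpha(G)=6k$ and $\diss(G)=10k$.
\end{lemma}
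\begin{proof}
Let $G$ arise from $H$, fix $M$ and the orientation, and let $h=|V(H)|$.
By Lemma \ref{lem:tile}, the graph $G$ is connected and cubic,
has order $3(3n_1+2n_2+n_3)=18k$, and satisfies $\alpha(G)\leq 6k$.
The degrees in $H$ sum to $4h-6k$, so $H-M$ has $2(h-2k)$ edges.
The $h-2k$ vertices not covered by $M$ therefore account for all tails of oriented edges.

Regard the edges of $H$ as edges of $G$, where they form a matching.
Let $D$ consist of the $2k$ ends of the edges in $M$,
the $2h-4k$ tails of the oriented edges,
and the sets from Lemma \ref{lem:tile}(c), which have $12k-2h$ vertices in total.
A tile covered by $M$ has just one port in $D$.
Every other tile has two ports in $D$, and their neighbors outside the tile are not in $D$.
Thus $D$ is a dissociation set of order $10k$,
and Theorem \ref{thm:bound} gives $6k\geq\alpha(G)\geq\frac35\diss(G)\geq 6k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
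One direction is Lemma \ref{lem:easy}.
For the other, let $G$ be a connected cubic graph of order $n$ with $\alpha(G)=\frac35\diss(G)$.
Then $G\neq K_4$, and, with $D$ and $R$ as in the proof of Theorem \ref{thm:bound},
every inequality in (\ref{e:chain}) is an equality.
Thus $\alpha(G)=n/3$, the graph $G[D]$ is $1$-regular,
and $G[R]$ is a forest with $\alpha(G)$ components.
No component of $G[R]$ contains two nonadjacent vertices,
since this would give a larger independent set.
As $|D|=5n/9$ is even, we have $n=18k$ for a positive integer $k$.
Altogether, $\alpha(G)=6k$,
\begin{itemize}
\item $G[D]$ consists of $5k$ disjoint edges, and
\item $G[R]$ consists of $2k$ disjoint edges and $4k$ isolated vertices.
\end{itemize}

\begin{claim}\label{claim:tiling}
$G$ has a tiling.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:tiling}]
By Lemma \ref{lem:cubic}, it suffices to find a triangle. Suppose that there is none.
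As in the proof of \cite[Theorem 4]{bppr},
select one end of each edge of $G[D]$ independently and uniformly at random.
Let $Z$ be the set of vertices in $R$ with no selected neighbor.
No vertex of $R$ is adjacent to both ends of an edge of $G[D]$.
So each isolated vertex of $G[R]$ lies in $Z$ with probability $1/8$,
and each other vertex of $R$ with probability $1/4$.
The ends of an edge of $G[R]$ have four distinct neighbors in $D$,
so both lie in $Z$ with probability at most $1/16$.
Taking expectations in $\alpha(G)\geq 5k+|Z|-|E(G[Z])|$ gives the contradiction
\[
\alpha(G)\geq 5k+\frac{4k}{8}+\frac{4k}{4}-\frac{2k}{16}>6k.\qedhere
\]
\end{proof}

Fix a tiling of $G$, and contract its tiles to obtain a connected loopless multigraph $H$.
A tile of order $3j$ becomes a vertex of degree $4-j$, so $3n_1+2n_2+n_3=n/3=6k$.

By Lemma \ref{lem:tile}(b) and $\alpha(G)=n/3$,
every maximum independent set of $G$ contains exactly a third of the vertices of each tile.
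Any choice of one vertex from each component of $G[R]$ is such a set.
Changing the choice in a single component shows that both ends of an edge of $G[R]$ lie in the same tile.
Consequently, a tile of order $3j$ contains exactly $j$ components of $G[R]$,
and every edge between two tiles has an end in $D$.
Let $M$ be the set of edges between tiles that have both ends in $D$,
and orient all other edges between tiles from $D$ to $R$.

\begin{claim}\label{claim:count}
If a tile $P$ contains $s$ edges of $G[R]$, then $s\in\{0,1\}$,
and $P$ is incident with exactly $s$ edges of $M$ and exactly $2-2s$ outgoing edges.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:count}]
Let $P$ have order $3j$, and let it be incident with
$\mu$ edges of $M$, with $d^+$ outgoing edges, and with $d^-$ incoming edges.
Then $\mu+d^++d^-=4-j$.
Since the ports of $P$ are pairwise adjacent and $D$ is a dissociation set, we have $\mu\leq 1$.
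The tile has $j+s$ vertices in $R$ and $2j-s$ vertices in $D$.
Counting the edges of $P$ between $D$ and $R$ from both sides gives
$$2(2j-s)-d^+=3(j+s)-2s-d^-,$$
that is, $d^+-d^-=j-3s$. Adding this to $\mu+d^++d^-=4-j$ yields
$$2d^++\mu+3s=4.$$
Hence $s\leq 1$, parity forces $\mu=s$, and $d^+=2-2s$.
\end{proof}

By Claim \ref{claim:count}, the set $M$ is a matching in $H$
that covers exactly the $2k$ tiles containing an edge of $G[R]$. So $|M|=k$.
The covered vertices of $H$ have outdegree $0$, so no oriented edge joins two of them, and $M$ is induced.
All other vertices have outdegree $2$; in particular, none of them has degree $1$.
Therefore, $H\in{\cal H}_k$ and $G\in{\cal G}_k$.
\end{proof}

The condition $n>12$ in Lemma \ref{lem:cubic} cannot be dropped:
Linking three copies of $K_4-e$ in a ring gives a cubic graph of order $12$
with independence number $4$ and no tiling.
Such exceptions, which belong to the list in \cite{dvli},
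play no role in Theorem \ref{thm:char},
because equality in (\ref{e:chain}) forces $n\geq 18$.

\end{document}
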